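\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ds}{\Sigma_{n,\overline\sigma}}

\title{Matchings in permutations:\\ a Hilton--Milner theorem for every matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two permutations of $[n]$ are disjoint if they differ at every point. For all sufficiently large $n$ and every $2\le s\le n$, we find the largest families of permutations that have no $s$ pairwise disjoint members and do not lie in a union of $s-1$ stars. This was previously known for $s\le n/(2^{17}\log n)$. The known construction is the only extremal one exactly when $s\le n-2$, and we describe the additional ones for $s=n-1$ and $s=n$. In the same range, we also find the largest families of derangements with no $s$ pairwise disjoint members.
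\end{abstract}

\section{Introduction}

Put $[n]:=\{1,\dots,n\}$. For a family of sets $\FF$, the \emph{matching number} $\nu(\FF)$ is the largest size of a subfamily whose members are pairwise disjoint. The \emph{covering number} $\tau(\FF)$ is the least size of a set meeting every member of $\FF$. The Erd\H os--Ko--Rado theorem~\cite{EKR} determines the largest $k$-uniform families with $\nu=1$, and the Hilton--Milner theorem~\cite{HM} does so under the additional condition $\tau\ge2$. The corresponding questions for $\nu<s$, without and with the condition $\tau\ge s$, go back to Erd\H os~\cite{Erd} and to Bollob\'as, Daykin and Erd\H os~\cite{BDE}.

We consider these questions for the set $\Sigma_n$ of permutations of $[n]$. The elements of $[n]^2$ are called \emph{cells}, and a permutation $\pi$ is regarded as the set of cells $\{(x,\pi(x)):x\in[n]\}$. A \emph{line} is a row or a column of $[n]^2$. Two cells are \emph{compatible} if no line contains both. A set with no two compatible cells lies in a line, and we call it \emph{collinear}. For $\FF\subset\Sigma_n$, a cell $a$ and a set of cells $C$, write
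\[
\FF[a]:=\{\pi\in\FF:a\in\pi\},\qquad \FF\langle C\rangle:=\bigcup_{a\in C}\FF[a].
\]
The families $\Sigma_n[a]$ are the \emph{stars}. Let $\Ds$ be the family of permutations disjoint from $\sigma$, let $\DD_n$ be the family of derangements, and put $d_n:=|\DD_n|$. Each cell outside $\sigma$ lies in exactly $d_{n,1}:=d_n/(n-1)=(1/e+o(1))(n-1)!$ members of $\Ds$. Two families are \emph{isomorphic} if one is obtained from the other by left and right multiplication and, possibly, inversion.

The averaging argument of Deza and Frankl~\cite{DF} shows that $\nu(\FF)<s$ implies $|\FF|\le(s-1)(n-1)!$. For $s=2$, equality was characterized by Cameron and Ku~\cite{CK} and by Larose and Malvenuto~\cite{LM}, and Ellis~\cite{Ell} proved the Hilton--Milner analogue for large $n$. Inozemtsev, Kolupaev and Kupavskii~\cite{IKK} used spread approximations~\cite{KZ} to obtain three results for $s\le n/(2^{17}\log n)$: the characterization of equality, its analogue for derangements, and a Hilton--Milner type theorem, which is the strongest of their results on $\Sigma_n$. Cao and Zhang~\cite{CZ} then extended the first result to all $2\le s\le n$: equality holds only for $\Sigma_n\langle C\rangle$ with $C$ collinear. They left the Hilton--Milner problem open, asking for its solution for all $2\le s\le n$ and for the range in which the construction of~\cite{IKK} is the only extremal one.

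We answer both questions for all large $n$. Let $\sigma\in\Sigma_n$ satisfy $\sigma(1)=s$. Call a cell $a\notin\sigma$ \emph{admissible} if one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $a=(1,y)$ with $y\in[s-1]$;
\item $s=n-1$ and $a=(x,n)$ with $x\ne1$;
\item $s=n$.
\end{enumerate}
For an admissible cell $a$, put
\[
\HH_s(\sigma,a):=\Big(\{\pi\in\Sigma_n:\pi(1)\in[s-1]\}\setminus\Ds[a]\Big)\cup\{\sigma\}.
\]

\begin{theorem}\label{hm}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $2\le s\le n$. If $\FF\subset\Sigma_n$ satisfies $\nu(\FF)<s$ and $\tau(\FF)\ge s$, then
\[
|\FF|\le(s-1)(n-1)!-d_{n,1}+1.
\]
The families attaining equality are exactly those isomorphic to some $\HH_s(\sigma,a)$ with $a$ admissible.
\end{theorem}

Case (a) is the construction of~\cite{IKK}, and it contains $s-2$ full stars. In case (b) the family contains no full star. In case (c), with $a$ outside row $1$ and column $n$, it contains at most two. Thus the description of equality in~\cite{IKK} remains true for $s\le n-2$ and fails for $s\in\{n-1,n\}$.

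We also extend the result of~\cite{IKK} on derangements to the whole range.

\begin{theorem}\label{der}
Let $n\ge n_0$ and $2\le s\le n$. If $\FF\subset\DD_n$ satisfies $\nu(\FF)<s$, then $|\FF|\le(s-1)d_{n,1}$. Equality holds if and only if $\FF=\DD_n\langle C\rangle$ for a collinear set $C$ of $s-1$ off-diagonal cells.
\end{theorem}

Here even the inequality is not a routine averaging, because the symmetries of $\DD_n$ do not act transitively on it. We prove that $\DD_n$ has a fractional partition into sets of $n-1$ pairwise disjoint derangements; for the integral question, see~\cite{FPY}. Theorem~\ref{der} is used to prove the next result, which takes the place of the spread approximation.

\begin{theorem}\label{approx}
Let $1\le t\le n-1$, and let $\FF\subset\Sigma_n$ satisfy $\nu(\FF)\le t$ and $|\FF|\ge(t-0.37)(n-1)!$. Then there is a set $C$ of at most $t$ cells with $|\FF\setminus\Sigma_n\langle C\rangle|=o((n-1)!)$, uniformly in $t$ and $\FF$.
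\end{theorem}

The main external inputs are the solution of the Oberwolfach problem by Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO} and Filmus's theorem on nearly linear Boolean functions~\cite{Fil}. The idea of passing to the permutations disjoint from an exceptional member of $\FF$ comes from~\cite{Ell,IKK}. The local identities in Section~\ref{sec-der} are derangement versions of those in~\cite{CZ}. Unlike the results of~\cite{IKK}, ours give no explicit value of $n_0$, and the problem of Cao and Zhang remains open for small $n$.

Section~\ref{sec-tools} collects the tools. Theorems~\ref{der}, \ref{approx} and~\ref{hm} are proved in Sections~\ref{sec-der}, \ref{sec-approx} and~\ref{sec-hm}, respectively.

\section{Factorizations and linear functions}\label{sec-tools}

From now on $n$ is large, and all asymptotic estimates are uniform in the remaining parameters. We use two consequences of Hall's theorem without comment. First, any family of pairwise disjoint permutations extends to $n$ pairwise disjoint permutations. Second, a bounded set of pairwise compatible cells extends to a permutation avoiding any given set of other cells that has boundedly many cells in each line.

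A \emph{factorization} is a set of $n-1$ pairwise disjoint derangements. We obtain factorizations from the following theorem. An $n$-vertex graph is \emph{$\xi$-separable} if one can delete at most $\xi n$ vertices so that all remaining components have at most $\xi n$ vertices.

\begin{theorem}[{\cite[Theorem 1.3]{GJKKO}}]\label{ober}
For all $\Delta\in\mathbb N$ and $\alpha>0$ there is $\xi>0$ such that the following holds for large $n$. Consider a list of $n$-vertex graphs with $\binom n2$ edges in total. Suppose that it consists of at least $\alpha n$ copies of one $2$-regular graph, together with $\xi$-separable regular graphs of degree at most $\Delta$. Then $K_n$ decomposes into copies of the graphs in the list.
\end{theorem}

A \emph{type} is the cycle type of a derangement, and $\mu(\lambda)$ is the proportion of derangements of type $\lambda$. A graph on $[n]$ \emph{realizes} $\lambda$ if the cells $(x,y)$ with $x$ adjacent to $y$ can be partitioned into permutations of type $\lambda$. Let $\KK$ be the set of types with no part equal to $2$. Let $\KK^*\subset\KK$ be the set of types in which every part is at least $6$ and is congruent to $2$ modulo $4$.

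\begin{lemma}\label{realize}
Every type is realized by a regular graph of degree $2$ or $4$, and the degree can be taken to be $2$ for types in $\KK$. Every type in $\KK^*$ is also realized by a cubic graph. All these graphs can be chosen to be $o(1)$-separable.
\end{lemma}

\begin{proof}
Each graph below has bounded bandwidth after the deletion of boundedly many vertices, and so is $o(1)$-separable.

A cycle of length $k\ge3$, oriented in both ways, gives two $k$-cycles. A cycle of length $2j\ge4$, split into two perfect matchings, gives two products of $j$ transpositions. Hence a $2$-regular graph realizes every type that does not have exactly one part equal to $2$.

For the remaining types we need an observation. A graph of maximum degree at most $2$ on $q\ge90$ vertices has an edge-disjoint copy on the same vertex set such that the union has bounded bandwidth. Indeed, order the vertices so that adjacent ones are at distance at most $2$, and cut the order into intervals of length $10$ or $11$. Identify an interval of length $k$ with $\{0,\dots,k-1\}$ and apply to it the map $i\mapsto3i+2\pmod k$. Any two vertices at distance $1$ or $2$ are sent to vertices at distance between $3$ and $22$.

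Now let $\lambda$ have exactly one part equal to $2$, and let $k\ge3$ be its next smallest part. The permutations
\[
(0\,1)(2\,3\,4),\qquad(0\,2)(1\,4\,3),\qquad(0\,3)(1\,2\,4),\qquad(0\,4)(1\,3\,2)
\]
show that $K_5$ realizes $(2,3)$. For each of the three perfect matchings on $\{1,2,3,4\}$, its four arcs lie in four different $3$-cycles. Replace the two edges of such a matching by edge-disjoint paths with the same $q$ new inner vertices. This is possible for $q=1$ and for $q\ge4$, with bounded bandwidth by the observation. It keeps the graph $4$-regular and lengthens each of the four cycles by $q$. We do this once with $q=k-3$ if $k\ge7$, and otherwise with $q=1$ for $k-3$ different matchings. The result realizes $(2,k)$. The other parts of $\lambda$, if there are any, have sum at least $(n-2)/2$. We realize them by two edge-disjoint copies of the corresponding $2$-regular graph, again using the observation.

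Finally, let $k\ge3$ be odd. Take two copies of $\mathbb Z_k$ and join $x$ in the first to $x,x+1,x+2$ in the second. For $(i,j)\in\{(0,1),(1,2),(2,0)\}$, consider the permutation that moves from the first copy to the second by adding $i$, and back by subtracting $j$. It is a $2k$-cycle, since $i-j$ is coprime to $k$. So this cubic graph realizes $(2k)$, and disjoint unions realize all types in $\KK^*$.
\end{proof}

\begin{lemma}\label{profile}
Let $\mu'$ be a probability distribution on types with $|\mu'(\lambda)-\mu(\lambda)|\le\mu(\lambda)/100$ for all $\lambda$. Then there is a random factorization in which, for every $\lambda$, the expected number of members of type $\lambda$ is $(n-1)\mu'(\lambda)$.
\end{lemma}

\begin{proof}
Put $r=0$ for odd $n$ and $r=3$ for even $n$. Let $\lambda\notin\KK$ and $\kappa\in\KK$, let $\kappa^*\in\KK^*$ if $n$ is even, and let $0\le p\le n/8$ be an integer. By Lemma~\ref{realize} and Theorem~\ref{ober} with $\alpha=1/5$, there is a factorization with $4p$ members of type $\lambda$, with $r$ members of type $\kappa^*$, and with $n-1-4p-r$ members of type $\kappa$.

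We choose $p,\lambda,\kappa^*,\kappa$ independently at random. Since $\mu(\KK)\to e^{-1/2}>0.6$, we can arrange that $\E[4p]=(n-1)(1-\mu'(\KK))$. Choose $\lambda$ according to $\mu'$ conditioned on the complement of $\KK$, and $\kappa^*$ according to $\mu'$ conditioned on $\KK^*$. For even $n$ we have $\mu(\KK^*)=\Omega(\log n/n)$, as one sees by counting the types $(k,n-k)$ if $4\mid n$, and the types $(6,k,n-6-k)$ otherwise. Therefore the numbers
\[
(n-1)\mu'(\kappa_0)-r\Pr[\kappa^*=\kappa_0],\qquad\kappa_0\in\KK,
\]
are non-negative. Their sum is $\E[n-1-4p-r]$, and we choose $\kappa$ with probabilities proportional to them.
\end{proof}

We turn to real functions on $\Sigma_n$. Expectations and the norm $\|\cdot\|=\|\cdot\|_2$ refer to the uniform measure, and $h_+=\max(h,0)$, $h_-=\max(-h,0)$. Let $\one_a$ be the indicator of $\Sigma_n[a]$. A function is \emph{linear} if it lies in the span of the $\one_a$. For a partition $\lambda$ of $n$, let $\chi_\lambda$ be the irreducible character and $h^\lambda$ the corresponding isotypic component of $h$. The projection of $h$ onto the linear functions is $h^{\le1}=h^{(n)}+h^{(n-1,1)}$, and we put $h^{>1}:=h-h^{\le1}$. Write $h_a:=\E[h(\pi)\mid a\in\pi]$. A direct calculation gives
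\begin{equation}\label{linear}
h^{\le1}=\E h+\sum_aw_a\one_a,\qquad w_a=\frac{n-1}n(h_a-\E h),\qquad\sum_aw_a^2=(n-1)\|h^{(n-1,1)}\|^2,
\end{equation}
and the $w_a$ sum to zero along each line.

\begin{theorem}[{Filmus~\cite[Theorem 1.1]{Fil}}]\label{fkn}
Let $f:\Sigma_n\to\{0,1\}$ satisfy $\E f\le1/2$ and $\|f^{>1}\|^2\le\varepsilon$. Then there is a set $C$ of cells with $O(\varepsilon n^2)$ compatible pairs such that $\Pr[f\ne\max_{a\in C}\one_a]=O(\varepsilon)$.
\end{theorem}

We also use the permanent inequality of Carlen, Lieb and Loss~\cite{CLL}: for non-negative numbers $z_{xy}$,
\begin{equation}\label{cll}
\E_\pi\prod_xz_{x\pi(x)}\le\prod_x\Big(\frac1n\sum_yz_{xy}^2\Big)^{1/2}.
\end{equation}
In particular, at most $n!\exp(-|Z|/2n)$ permutations avoid a given set $Z$ of cells.

\begin{lemma}\label{level}
Fix $\kappa\ge0$ and $\varepsilon>0$. If $\|h\|^2=O(1/n)$ and $h_a\le\kappa+o(1)$ for all cells $a$, then $\|(h^{\le1}-\kappa-\varepsilon)_+\|^2=o(1/n)$.
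\end{lemma}

\begin{proof}
In \eqref{linear} we have $\E h=o(1)$, $\sum w_a^2=O(1)$ and $w_a\le\kappa+o(1)$. Call $a$ large if $|w_a|>n^{-0.1}$, and small otherwise. Let $H(\pi)$ be the number of large cells in $\pi$, and let $S(\pi)$ be the sum of $w_a$ over the small cells of $\pi$. Then
\[
(h^{\le1}-\kappa-\varepsilon)_+\le(\kappa+1)(H-1)_++(S-\varepsilon/2)_+.
\]
There are $O(n^{0.2})$ large cells, so $\E[(H-1)_+^2]\le\E[H(H-1)]=O(n^{-1.6})$. Next,
\[
\Big|\sum_{a\text{ small}}w_a\Big|=\Big|\sum_{a\text{ large}}w_a\Big|=O(n^{0.1}).
\]
Put $\theta=n^{0.1}/2$. By \eqref{cll} and the inequality $e^u\le1+u+u^2$ for $|u|\le1$,
\[
\E e^{\theta S}\le\exp\Big(\frac1{2n}\sum_{a\text{ small}}(2\theta w_a+4\theta^2w_a^2)\Big)=O(1).
\]
Hence $\Pr[S>\varepsilon/2]=O(e^{-\varepsilon\theta/2})$. Since $S\le n$, the lemma follows.
\end{proof}

The last two lemmas are standard character estimates; for part (ii) of the first, see also~\cite{Ell}. For irreducible characters $\chi,\chi'$ of $\Sigma_m$ and a uniformly random $\gamma\in\DD_m$, put
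\[
\theta(\chi):=\frac{\E\chi(\gamma)}{\chi(1)},\qquad\theta(\chi,\chi'):=\frac{\E[\chi(\gamma)\chi'(\gamma)]}{\chi(1)\chi'(1)}.
\]

\begin{lemma}\label{chars}
\textup{(i)} We have $\theta(\chi,\chi')=1$ if $\chi=\chi'$ has degree $1$, and $\theta(\chi,\chi')=O(1/m)$ otherwise.

\textup{(ii)} We have $\theta(\chi_{(m-1,1)})=-1/(m-1)$, and $\theta(\chi)=O(m^{-2})$ for every other non-trivial $\chi$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and orthogonality, $|\E[\chi(\gamma)\chi'(\gamma)]|\le m!/d_m\le3$. Also, $|\E\,\mathrm{sgn}(\gamma)|=|\det(J-I)|/d_m=(m-1)/d_m$, where $J$ is the all-ones matrix. On derangements we have $\chi_{(m-1,1)}=-1$ and $\chi_{(2,1^{m-2})}=-\mathrm{sgn}$. These two characters have degree $m-1$, and all other characters of degree greater than $1$ have degree $\Omega(m^2)$. Both claims follow.
\end{proof}

\begin{lemma}\label{invariants}
Let $m=n/2+O(1)$, and let $\lambda$ be a partition of $n$ with $\lambda_1\le n-2$. In the irreducible representation indexed by $\lambda$, the $\Sigma_m$-invariant subspace has dimension at most $(1/4+o(1))\chi_\lambda(1)$.
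\end{lemma}

\begin{proof}
By the branching rule, this dimension is the number of standard tableaux of shape $\lambda$ with $1,\dots,m$ in the first row. We may therefore assume that $\lambda_1\ge m$. Put $j=n-\lambda_1\ge2$. Let $\bar\lambda$ be $\lambda$ without its first row, and let $c_1\ge\dots\ge c_{\lambda_1}\ge0$ be the column lengths of $\bar\lambda$. The number of these tableaux is at most $\binom{n-m}j\chi_{\bar\lambda}(1)$. By the hook formula and Chebyshev's sum inequality,
\[
\chi_\lambda(1)=\binom nj\chi_{\bar\lambda}(1)\prod_{i=1}^{\lambda_1}\Big(1+\frac{c_i}{\lambda_1-i+1}\Big)^{-1}\ge\binom nj\chi_{\bar\lambda}(1)\exp\Big(-\frac{j(1+\ln n)}m\Big).
\]
The ratio is thus at most $(1/2+o(1))^j$.
\end{proof}

\section{Proof of Theorem~\ref{der}}\label{sec-der}

We prove the following stronger statement, which is needed in Section~\ref{sec-hm}. Theorem~\ref{der} follows from the inequality $R\ge0$ and the case $R=0$.

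\begin{lemma}\label{derstab}
Let $0\le t\le n-1$, let $\GG\subset\DD_n$ satisfy $\nu(\GG)\le t$, and put $R:=td_{n,1}-|\GG|$. Then $R\ge0$. If $R\le n^{0.4n}$, then there is a collinear set $C$ of $t$ off-diagonal cells with $|\GG\,\triangle\,\DD_n\langle C\rangle|\le Rn^{0.52n}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: averaging.} Let $g_\lambda$ be the density of $\GG$ among the derangements of type $\lambda$, and put $\bar g=|\GG|/d_n$. Let $\GG'$ be a uniformly random conjugate of $\GG$. For every factorization $L$ we have $|\GG'\cap L|\le t$ and
\[
\E|\GG'\cap L|=\sum_{\pi\in L}g_{\mathrm{type}(\pi)}.
\]
Hence $(n-1)\sum_\lambda\mu'(\lambda)g_\lambda\le t$ for every $\mu'$ as in Lemma~\ref{profile}. Taking $\mu'=\mu$ gives $R\ge0$. Taking $\mu'=\mu+\frac{\mu(\lambda)}{100}(\mu-\delta_\lambda)$, where $\delta_\lambda$ is the point mass at $\lambda$, gives
\[
g_\lambda\ge\bar g-\frac{100R}{\mu(\lambda)d_n}.
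\]
A derangement has at most $n/2$ cycles, so its centralizer has order at most $2^nn^{n/2}$. Thus $\mu(\lambda)d_n\ge n!/(2^nn^{n/2})$. Call $L$ \emph{tight} if $|\GG'\cap L|=t$. It follows that every fixed factorization $L$ satisfies
\begin{equation}\label{tight}
\Pr[L\text{ is not tight}]\le\E[t-|\GG'\cap L|]\le\varepsilon:=\frac{Rn^{0.51n}}{n!}.
\end{equation}
From now on $R\le n^{0.4n}$, so that $\varepsilon$ is smaller than any fixed power of $1/n$.

\textbf{Step 2: local identities.} Let $g$ be the indicator of $\GG'$. Two sets of pairwise disjoint derangements that cover the same cells have a common completion to a factorization. If both resulting factorizations are tight, then $g$ has the same sum on the two sets. All factorizations used in this way below are chosen independently of $\GG'$.

A \emph{square} is a quadruple $Q=(x,x';y,y')$ of distinct elements of $[n]$. Its rows are $x,x'$ and its columns are $y,y'$. A derangement $\pi$ \emph{fits} $Q$ if $\pi(x)=y$ and $\pi(x')=y'$. Exchanging these two values is a \emph{switch}, and it produces a derangement $\pi^Q$. For each $Q$, fix a derangement $\pi_Q$ that fits it, and put $\Delta(Q):=g(\pi_Q)-g(\pi_Q^Q)$. For any $\pi$ that fits $Q$, the identity
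\begin{equation}\label{local}
g(\pi)-g(\pi^Q)=\Delta(Q)
\end{equation}
follows from the tightness of four factorizations. Indeed, take a derangement $\rho$ disjoint from $\pi$ and $\pi_Q$ with $\rho(x)=y'$ and $\rho(x')=y$, and let $\rho'$ be obtained by exchanging these values. Comparing $\{\pi,\rho\}$ with $\{\pi^Q,\rho'\}$, and likewise for $\pi_Q$, shows that both sides equal $g(\rho')-g(\rho)$.

Each instance of the following statements is a consequence of the tightness of $O(1)$ factorizations.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Delta$ changes sign when $x,x'$ are interchanged, and when $y,y'$ are interchanged.
\item For $z\notin\{x,x',y,y'\}$,
\begin{align*}
\Delta(x,x';y,y')&=\Delta(x,x';y,z)+\Delta(x,x';z,y')\\
&=\Delta(x,z;y,y')+\Delta(z,x';y,y').
\end{align*}
\item If $Q$ and $Q'$ have no common row and no common column, then $\Delta(Q)\Delta(Q')=0$.
\end{enumerate}
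For (i), apply \eqref{local} to $\pi_Q^Q$. For the first equality in (ii), take three pairwise disjoint derangements whose values at $(x,x')$ are $(y,z)$, $(z,y')$ and $(y',y)$. Exchanging the values at $x,x'$ in all three preserves the set of covered cells, so \eqref{local} and (i) give the claim. The second equality is symmetric. For (iii), take a derangement that fits both squares and perform the two switches, separately and together. If both values were non-zero, then by \eqref{local} two of the four resulting values of $g$ would differ by $2$.

Altogether, (i)--(iii) hold as soon as a fixed list of $n^{O(1)}$ factorizations is tight. By \eqref{tight}, this event has probability at least $1/2$.

\textbf{Step 3: finding the line.} Assume (i)--(iii), and call $Q$ \emph{active} if $\Delta(Q)\ne0$. Call a cell $(x,y)$ \emph{popular} if $(x,u;y,z)$ is an active square for at least $n^2/5$ pairs $(u,z)$. For distinct $u,z\notin\{x,x',y,y'\}$, we have
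\[
\Delta(x,x';y,y')=\Delta(x,u;y,z)-\Delta(x,u;y',z)-\Delta(x',u;y,z)+\Delta(x',u;y',z).
\]
Hence one of the four cells of each active square is popular. Two compatible popular cells would give two active squares violating (iii). So the popular cells lie in a line $\Lambda$, and every active square has $\Lambda$ as one of its rows or columns.

\textbf{Step 4: connecting derangements.} We claim that two derangements $\pi,\rho$ containing the same cell of a given line are connected by $O(n)$ switches that do not use this line. By symmetry, suppose that the line is a row. Let $Z=\{x:\pi(x)\ne\rho(x)\}$.

If $|Z|\ge4$, take $x\in Z$ and put $x'=\pi^{-1}(\rho(x))\in Z$. Exchanging the values at $x$ and $x'$ decreases $|Z|$, and it is a switch unless $\pi(x)=x'$. In that case, first exchange the values at $x$ and at some $u\in Z\setminus\{x,x',\pi^{-1}(x)\}$. If $|Z|\le3$, choose a set $Z'$ of $|Z|$ rows, other than the given one, that is disjoint from $Z\cup\pi(Z)\cup\pi^{-1}(Z)$. Exchange the values on $Z$ with those on $Z'$, rearrange the values on $Z'$ as required, and exchange back. This proves the claim.

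For each off-diagonal cell, fix a reference derangement containing it. For each $\pi\in\DD_n$ and each line, fix a path as above from $\pi$ to the reference derangement of the cell in which $\pi$ meets the line. Call $\pi$ \emph{bad} if \eqref{local} fails at some step of one of these $2n$ paths. By \eqref{tight}, each $\pi$ is bad with probability $O(n^2\varepsilon)$. We can therefore fix $\GG'$ so that (i)--(iii) hold and at most $O(n^2\varepsilon d_n)\le Rn^{0.52n}$ derangements are bad.

If $\pi$ is not bad, then by Step 3 the function $g$ is constant along its path for $\Lambda$. So on such derangements $g$ depends only on $\pi\cap\Lambda$. Thus $|\GG'\triangle\DD_n\langle C\rangle|\le Rn^{0.52n}$ for some set $C\subset\Lambda$ of off-diagonal cells. Since $n^{0.92n}=o(d_{n,1})$, comparing sizes gives $|C|=t$. Conjugating back completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{approx}}\label{sec-approx}

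Let $f$ be the indicator of $\FF$, and define $c$ by $n\E f=t-c$, so that $0\le c\le0.37$. We construct a linear function that has non-negative integer coefficients with sum at most $t$, and that is at least $f$ outside a set of measure $o(1/n)$.

\medskip\noindent\textbf{Step 1: switching in many pairs at once.} Put $m=n/2$ for even $n$ and $m=(n-3)/2$ for odd $n$, and fix disjoint $m$-sets $X_1,X_2\subset[n]$. Choose $\gamma\in\DD_m$ uniformly. Let $\alpha_0$ be a permutation that interchanges $X_1$ and $X_2$ and has on their union a $2k$-cycle for each $k$-cycle of $\gamma$. For odd $n$, let it have a $3$-cycle on the remaining points. Put $\beta_0=\alpha_0^{-1}$. Exchanging the restrictions of $\alpha_0$ and $\beta_0$ to $X_2$ gives two disjoint permutations $\alpha_0',\beta_0'$ that cover the same cells as $\alpha_0,\beta_0$. Let $\phi,\psi\in\Sigma_n$ be uniform and independent, and put
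\begin{gather*}
(\alpha,\beta,\alpha',\beta'):=(\phi\alpha_0\psi,\phi\beta_0\psi,\phi\alpha_0'\psi,\phi\beta_0'\psi),\\
W:=f(\alpha')+f(\beta')-f(\alpha)-f(\beta).
\end{gather*}
Adding a linear function to $f$ does not change $W$.

Let $p=\lfloor(n-1)/2\rfloor$. By Theorem~\ref{ober}, the graph $K_n$ decomposes into $p$ copies of the $2$-regular graph underlying $\alpha_0$ and, for even $n$, a perfect matching. So there is a set of $n$ pairwise disjoint permutations containing $p$ disjoint pairs, each conjugate to $(\alpha_0,\beta_0)$. Multiply this set by $\phi$ on the left and by $\psi$ on the right. The expected number of its members in $\FF$ is then $t-c$. Now perform the exchange in every pair in which it increases this number. The permutations remain pairwise disjoint, so at most $t$ of them lie in $\FF$. Therefore
\begin{equation}\label{gain}
p\,\E W_+\le c.
\end{equation}

We next compute correlations. Write $\alpha_0^{-1}\beta_0=\gamma_1\gamma_2z$, where $\gamma_i$ acts on $X_i$ with the cycle type of $\gamma$, and $z$ is the identity or a $3$-cycle on the remaining points. Then $\alpha_0^{-1}\alpha_0'=\gamma_2$ and $\alpha_0^{-1}\beta_0'=\gamma_1z$, while $\beta_0^{-1}\beta_0'$ and $\beta_0^{-1}\alpha_0'$ are their respective inverses. Let $A_\lambda,B_\lambda,C_\lambda$ be the expected values of $\chi_\lambda/\chi_\lambda(1)$ at $\gamma_1\gamma_2z$, $\gamma_2$ and $\gamma_1z$, respectively. For any function $h$ and fixed $\pi,\pi'$, Schur's lemma gives
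\begin{equation}\label{schur}
\E[h(\phi\pi\psi)h(\phi\pi'\psi)]=\sum_\lambda\frac{\chi_\lambda(\pi^{-1}\pi')}{\chi_\lambda(1)}\|h^\lambda\|^2.
\end{equation}
Counting fixed points shows that $B_{(n-1,1)}$ and $C_{(n-1,1)}$ equal $1/2+o(1)$. We claim that, for $\lambda_1\le n-2$,
\begin{equation}\label{eigen}
|B_\lambda|,\ |C_\lambda|\le\tfrac14+o(1),\qquad1+A_\lambda-B_\lambda-C_\lambda\ge\tfrac14-o(1).
\end{equation}
Restrict the representation to $\Sigma_{X_1}\times\Sigma_{X_2}\times\langle z\rangle$. An irreducible constituent is given by characters $\chi_1,\chi_2$ of $\Sigma_m$ and a cube root of unity $\zeta$. The numbers $A_\lambda,B_\lambda,C_\lambda$ are the averages of
\[
\theta(\chi_1,\chi_2)\zeta,\qquad\theta(\chi_2),\qquad\theta(\chi_1)\zeta
\]
over the constituents, weighted by dimension. By Lemma~\ref{invariants}, the constituents with $\chi_i$ trivial have weight at most $1/4+o(1)$, for each $i$. Together with Lemma~\ref{chars}, this gives the bounds on $|B_\lambda|$ and $|C_\lambda|$. By Lemma~\ref{chars} again, the real part of $1+\theta(\chi_1,\chi_2)\zeta-\theta(\chi_2)-\theta(\chi_1)\zeta$ is always at least $-o(1)$. It is at least $1/2-o(1)$ when neither character is trivial, and such constituents have weight at least $1/2-o(1)$. This proves \eqref{eigen}.

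By \eqref{schur} and \eqref{eigen}, we have $\frac15\|f^{>1}\|^2\le-\E[f^{>1}(\alpha)W]\le\|f^{>1}\|(\E W^2)^{1/2}$. Since $|W|\le2$ and $\E W=0$, we also have $\E W^2\le4\E W_+$. So \eqref{gain} yields
\begin{equation}\label{nearlin}
\|f^{>1}\|^2=O(1/n).
\end{equation}

\medskip\noindent\textbf{Step 2: a pointwise inequality.} Let $Mf(\sigma)$ be the average of $f$ over $\Ds$. The family $\FF\cap\Ds$ has matching number at most $t-f(\sigma)$, so Lemma~\ref{derstab} gives $f+(n-1)Mf\le t$. The operator $M$ multiplies $f^\lambda$ by $\theta(\chi_\lambda)$. By Lemma~\ref{chars}(ii) and \eqref{nearlin}, we obtain
\begin{equation}\label{point}
f^{>1}\le c+\xi,\qquad\text{where }\xi:=-(n-1)Mf^{>1}\text{ satisfies }\|\xi\|^2=O(n^{-3}).
\end{equation}

\medskip\noindent\textbf{Step 3: rounding.} Put $f_0=f$ if $\E f\le1/2$, and $f_0=1-f$ otherwise. Apply Theorem~\ref{fkn} to $f_0$, obtaining a set $C_0$ with $O(n)$ compatible pairs, and put $\ell_0=\sum_{a\in C_0}\one_a$. Since $\E[\ell_0(\ell_0-1)]=O(1/n)$, we have $\|f_0-\ell_0\|^2=O(1/n)$. In particular, $|C_0|\le n/2+o(n)$. Let $\ell=\ell_0$ or $\ell=1-\ell_0$ accordingly, and define
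\[
h:=f-\ell,\qquad k_a:=\lfloor h_a+0.38\rfloor,\qquad\ell^*:=\ell+\sum_ak_a\one_a,\qquad\omega:=\ell^*-f.
\]
By \eqref{linear}, $\sum_a|k_a|=O(1)$. Hence the integer-valued function $\omega$ satisfies $\|\omega\|^2=O(1/n)$ and
\[
-0.62-o(1)\le\omega_a\le0.38+o(1)\qquad\text{for every cell }a.
\]
Since $f^{>1}=-\omega^{>1}$, inequality \eqref{point} gives
\[
-\omega\le0.995+|\xi|+(-\omega^{\le1}-0.625)_+.
\]
As $\omega$ is integer-valued, $\omega_-$ is at most $200$ times the sum of the last two terms. Applying Lemma~\ref{level} to $-\omega$, we conclude that
\begin{equation}\label{neg}
\E\omega_-\le\|\omega_-\|^2=o(1/n).
\end{equation}

\medskip\noindent\textbf{Step 4: the integer $T:=n\E\ell^*$ is at most $t$.} Put $v=\sqrt{\omega_+}$. Then $v\le\omega_+$ and $\E v\le\|v\|^2=O(1/n)$. By \eqref{neg}, we have $v_a\le\omega_a+n\E\omega_-\le0.38+o(1)$. Lemma~\ref{level} and Cauchy--Schwarz now give
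\[
\|v^{\le1}\|^2=\E[v\,v^{\le1}]\le0.39\,\E v+o(1/n)\le0.39\|v\|^2+o(1/n).
\]
Let $Y=v(\alpha)^2+v(\beta)^2$ and $Y'=v(\alpha')^2+v(\beta')^2$. Using \eqref{schur} and \eqref{eigen}, we get
\begin{align*}
\E\min(Y,Y')&\le\E[(v(\alpha)+v(\beta))(v(\alpha')+v(\beta'))]=2\sum_\lambda(B_\lambda+C_\lambda)\|v^\lambda\|^2\\
&\le2\|v^{\le1}\|^2+\|v^{>1}\|^2+o(1/n)\le1.39\|v\|^2+o(1/n).
\end{align*}
Since $W=\omega(\alpha)+\omega(\beta)-\omega(\alpha')-\omega(\beta')$, it follows from \eqref{neg} that
\[
\E W_+\ge\E Y-\E\min(Y,Y')-o(1/n)\ge0.61\,\E\omega-o(1/n).
\]
We have $n\E\omega=T-t+c$. If $T\ge t+1$, then \eqref{gain} gives $c\ge0.305(1+c)-o(1)$, which is false for $c\le0.37$. Thus $T\le t$.

\medskip\noindent\textbf{Step 5: the coefficients can be made non-negative.} By \eqref{neg}, the inequality $\ell^*\ge f$ holds on all but an $o(1)$ proportion of each star.

Suppose first that $\E f\le1/2$. Then $\ell^*=\sum_au_a\one_a$ with integers $u_a$, at most $n/2+o(n)$ of which are positive. If some $u_a$ were negative, then $\ell^*$ would be negative on at least a third of $\Sigma_n[a]$. Hence all $u_a$ are non-negative.

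Suppose now that $\E f>1/2$. Then $\ell^*=1-\sum_au_a\one_a$ with integers $u_a$, only $O(1)$ of which are negative. Put $P=\{a:u_a>0\}$. For $a\in P$, we have $\ell^*\le1-u_a$ on almost all of $\Sigma_n[a]$, whence $u_a=1$ and $f_a=o(1)$. If $a,b\in P$ were compatible, then \eqref{linear} and the vanishing of the line sums would give
\[
\E[f^{\le1}(\pi)\mid a,b\in\pi]=f_a+f_b-\E f+O(1/n)\le-\tfrac12+o(1).
\]
On the other hand, $f^{\le1}\ge-c-\xi$ by \eqref{point}, so the left-hand side is at least $-c-n\|\xi\|\ge-0.37-o(1)$. This is a contradiction, and therefore $P$ lies in a line $\Lambda$. Substituting $1=\sum_{a\in\Lambda}\one_a$ makes all coefficients of $\ell^*$ non-negative.

In both cases, $\ell^*$ is a combination of the $\one_a$ with non-negative integer coefficients whose sum is $T\le t$. Let $C$ be the set of cells with a non-zero coefficient. On $\FF\setminus\Sigma_n\langle C\rangle$ we have $\omega=-1$, so the theorem follows from \eqref{neg}.\qed

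\section{Proof of Theorem~\ref{hm}}\label{sec-hm}

Put $t=s-1$. We first check the constructions.

\begin{lemma}\label{construction}
If $a$ is admissible, then $\HH=\HH_s(\sigma,a)$ satisfies $\nu(\HH)<s$, $\tau(\HH)\ge s$ and $|\HH|=t(n-1)!-d_{n,1}+1$.
\end{lemma}

\begin{proof}
In each case, all $d_{n,1}$ members of $\Ds[a]$ map $1$ into $[t]$. This gives the size. A matching in $\HH$ that does not use $\sigma$ has at most $t$ members. Moreover, $\HH\cap\Ds$ is covered by $t-1$ cells. In case (a), take the cells of $\{1\}\times[t]$ other than $a$. In case (b), take the cells of column $n$ outside $\sigma\cup\{a,(1,n)\}$. In case (c), take the cells in the row of $a$ outside $\sigma\cup\{a\}$. Hence $\nu(\HH)\le t$.

Any cover of $\HH$ contains a cell $b\in\sigma$, so it suffices to find $t$ pairwise disjoint members of $\HH$ that avoid $b$. Choose $b'\in\sigma\setminus\{b,(1,s)\}$ compatible with $a$. Take disjoint permutations $\rho\supset\{b,(1,s)\}$ and $\rho'\supset\{a,b'\}$, and extend them to $n$ pairwise disjoint permutations. Consider the $t$ of these that map $1$ into $[t]$. They differ from $\rho$, and so they avoid $b$. They belong to $\HH$, because only $\rho'$ contains $a$, and $\rho'$ meets $\sigma$.
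\end{proof}

Now let $\nu(\FF)\le t<\tau(\FF)$ and $|\FF|\ge t(n-1)!-d_{n,1}+1$. We must show that $\FF$ is isomorphic to one of the constructions.

Since $1/e<0.37$, Theorem~\ref{approx} gives a set $C$, which we may take to have exactly $t$ cells, such that
\[
\UU:=\Sigma_n\langle C\rangle\quad\text{and}\quad\FF':=\FF\setminus\UU\quad\text{satisfy}\quad|\FF'|=o((n-1)!).
\]
The family $\FF'$ is non-empty because $\tau(\FF)>t$. Define the weight
\[
w(\pi):=|\pi\cap C|-\one_{\FF\cap\UU}(\pi)\in[0,n].
\]
The total weight is $t(n-1)!-|\FF|+|\FF'|\le d_{n,1}+|\FF'|-1$.

For $\sigma\in\FF'$, the family $\GG_\sigma:=\FF\cap\UU\cap\Ds$ has matching number at most $t-1$. By Lemma~\ref{derstab}, we have $R_\sigma:=(t-1)d_{n,1}-|\GG_\sigma|\ge0$. Since $C\cap\sigma=\emptyset$, the weight of $\Ds$ equals $td_{n,1}-|\GG_\sigma|=d_{n,1}+R_\sigma$. Thus the total weight is at least $d_{n,1}$, and
\begin{equation}\label{slack}
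R_\sigma+\sum_{\pi:\ \pi\cap\sigma\ne\emptyset}w(\pi)\le|\FF'|-1\qquad\text{for every }\sigma\in\FF'.
\end{equation}

\medskip\noindent\textbf{Step 1: $|\FF'|\le n^{0.4n}$.} Suppose otherwise, and put $r=\lceil100\ln n\rceil$. At most $2^nr^nn^{0.3n}<n^{0.4n}$ permutations have fewer than $0.3n$ cells outside a given union of at most $r$ permutations. So we can choose $\sigma_1,\dots,\sigma_r\in\FF'$ such that each has at least $0.3n$ cells outside the preceding ones.

Summing \eqref{slack} over the $\sigma_i$, we see that the permutations meeting at least $r/100$ of them have total weight at most $100|\FF'|=o((n-1)!)$. Any other permutation is disjoint from at least $0.99r$ of the $\sigma_i$, which together cover at least $0.297rn$ cells. By \eqref{cll}, the number of such permutations is at most
\[
\sum_{j\le r/100}\binom rj\,e^{-0.148r}n!\le e^{(0.057-0.148)r}n!\le n^{-9}n!.
\]
Their total weight is therefore $o((n-1)!)$ as well. This is impossible, as the total weight is at least $d_{n,1}$.

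\medskip\noindent\textbf{Step 2: $C$ is collinear.} Suppose that two cells of $C$ are compatible, and take $\sigma\in\FF'$. Some cell of $\sigma$ is compatible with both. The $(n-3)!$ permutations containing all three cells meet $\sigma$ and have weight at least $1$. This contradicts \eqref{slack} and Step 1. We may thus assume that $C=\{1\}\times[t]$. Then $w$ is the indicator of $\BB:=\UU\setminus\FF$.

\medskip\noindent\textbf{Step 3: the structure of $\BB$.} We shall use the following fact: one cell outside $\sigma$, or two compatible cells outside $\sigma$, lie in at least $d_{n-2}$ members of $\Ds$. Note that $n^{0.92n}=o(d_{n-2})$.

Fix $\sigma\in\FF'$. By \eqref{slack} and Step 1, we have $R_\sigma\le n^{0.4n}$. Lemma~\ref{derstab} gives a collinear set $C_\sigma$ of $t-1$ cells outside $\sigma$ with
\begin{equation}\label{close}
|\GG_\sigma\,\triangle\,\Ds\langle C_\sigma\rangle|\le R_\sigma n^{0.52n}\le n^{0.92n}.
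\end{equation}
Put $J=[n]\setminus([t]\cup\{\sigma(1)\})$, so that $|J|=n-s$. No member of $\GG_\sigma$ contains a cell $(1,y)$ with $y\in J$. By \eqref{close} and the fact above, no cell of $C_\sigma$ equals such a cell or is compatible with it. There are three cases.

\textbf{Case 1: $s\le n-2$.} Any cell outside row $1$ is compatible with $(1,y)$ for some $y\in J$. Hence $C_\sigma\subset C$.

\textbf{Case 2: $s=n-1$.} Here $J=\{y\}$ for some $y$. Let $C'$ consist of the $t$ cells of column $y$ outside $\sigma\cup\{(1,y)\}$. Then $C_\sigma\subset C\cup C'$, and by collinearity $C_\sigma\subset C$ or $C_\sigma\subset C'$. Note that $\Ds\langle C'\rangle=\Ds\cap\UU$.

\textbf{Case 3: $s=n$.} Here $\Ds\subset\UU$, and $C_\sigma$ consists of all but one of the $t$ cells outside $\sigma$ in some line.

In each case, $\Ds\cap\UU$ is the disjoint union of $\Ds\langle C_\sigma\rangle$ and $\Ds[a_\sigma]$ for one further cell $a_\sigma\notin\sigma$. If we relabel the columns outside $[t]$ so that $\sigma(1)=s$, then $a_\sigma$ is admissible. By \eqref{close},
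\begin{equation}\label{missing}
|(\BB\cap\Ds)\,\triangle\,\Ds[a_\sigma]|\le R_\sigma n^{0.52n}\le n^{0.92n}.
\end{equation}

\medskip\noindent\textbf{Step 4: $|\FF'|=1$.} Suppose that $\sigma,\sigma'\in\FF'$ are distinct, and write $a_\sigma=(x,y)$. We claim that some cell $b\in\sigma'\setminus\sigma$ equals $a_\sigma$ or is compatible with it. Otherwise $\sigma'\setminus\sigma$, which has at least two cells, is of the form $\{(x,y'),(x',y)\}$. This forces $(x,y)\in\sigma$, a contradiction.

At least $d_{n-2}$ members of $\Ds[a_\sigma]$ contain $b$. By \eqref{missing}, at least $d_{n-2}-n^{0.92n}$ members of $\BB$ therefore meet $\sigma'$. This contradicts \eqref{slack} for $\sigma'$ and Step 1.

Thus $\FF'=\{\sigma\}$. Now \eqref{slack} gives $R_\sigma=0$ and $\BB\subset\Ds$, and then \eqref{missing} gives $\BB=\Ds[a_\sigma]$. Hence $\FF=\HH_s(\sigma,a_\sigma)$. Together with Lemma~\ref{construction}, this proves the theorem.\qed

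\end{document}
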